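\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vK}{{\mathcal K}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\vO}{{\mathcal O}}
\newcommand{\gm}{{\mathfrak m}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

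\begin{document}

\title[The Kramers-Fokker-Planck equation and the Witten Laplacian]{The Kramers-Fokker-Planck equation with a decaying force: conjugacy to the Witten Laplacian and exact rate of return to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Witten Laplacian governs the large-time behavior of the Kramers-Fokker-Planck equation, at fixed friction and in every dimension, when the force tends to zero at infinity. For symbol-like potentials of any sublinear order, the two semigroups are conjugate by a complete wave operator, up to an error which is exponentially small in operator norm. For slowly increasing potentials, where there is no spectral gap, we find an asymptotic equivalent of the distance to equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Consider a particle in $\bR^n$ subject to friction, to thermal noise and to a force $-\na V(x)$, where $V$ is a real $C^1$ function. With the physical constants set equal to one, its phase-space density $W(t;x,v)$ obeys the Kramers equation (\cite{ri})
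\be\label{kramers}
\p_tW=\big(-v\cdot\na_x+\na_v\cdot(v+\na V(x))+\Delta_v\big)W .
\ee
Put $\psi_0(v)=(2\pi)^{-n/4}e^{-|v|^2/4}$ and $\gm(x,v)=e^{-V(x)/2}\psi_0(v)$, so that $\gm^2$ is the Maxwellian. The substitution $W=\gm u$ turns (\ref{kramers}) into $\p_tu+Pu=0$, where
\be
P=-\Delta_v+\f14|v|^2-\f n2+v\cdot\na_x-\na V(x)\cdot\na_v
\ee
is the Kramers-Fokker-Planck (KFP) operator on $L^2(\bR^{2n})$. If inertia is neglected, (\ref{kramers}) is replaced by the Smoluchowski equation
\be\label{smol}
\p_tW=\na_x\cdot(\na_x+\na V(x))W ,
\ee
and $P$ by the Witten Laplacian $H_V=-\Delta+\f14|\na V|^2-\f12\Delta V$. The latter is the selfadjoint operator on $L^2(\bR^n)$ with quadratic form $\|(\na+\f12\na V)f\|^2$.

For strongly confining potentials, solutions converge exponentially fast to equilibrium, and the spectral gaps of $P$ and $H_V$ can be compared. See \cite{dv,hn,hen,vi}. When $\na V$ tends to zero at infinity, the spectrum of $P$ contains $[0,+\infty[$. X.~P.~Wang \cite{w1} introduced scattering methods for this case. For $n=3$ and $\na V=O(|x|^{-1-\rho})$, $\rho>2$, he proved that $e^{-tP}\sim(4\pi t)^{-3/2}\w{\cdot,\gm}\gm$ in weighted spaces. He also raised two questions. How far does the approximation of $P$ by the Witten Laplacian remain valid in a scattering setting? And what becomes of the return to equilibrium for slowly increasing potentials such as $|x|^\mu$, $0<\mu<1$?

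The asymptotics of \cite{w1} has since been extended to short-range potentials in dimensions $n=1$ and $n\ge4$ (\cite{nw,pwz}), and $L^p$--$L^q$ estimates are given in \cite{wz}. For $\rho>0$, it is shown in \cite{w2} that eigenvalues can accumulate only at the thresholds, zero being one of them, and that the limiting absorption principle holds outside an exceptional set. For analytic potentials, the resonances of $P$ are related to those of Witten Laplacians in the limit of large friction in \cite{w3}. Concerning the second question, subexponential upper bounds are proven in \cite{lz,cao,bsww}. The best of them have the form $Ce^{-ct^{\mu/(2-\mu)}}$ for some $c>0$. To our knowledge, the actual size of the distance to equilibrium has not been determined.

In this paper we answer both questions, with no small parameter and no restriction on the dimension. We use two conditions on the potential. The first is that there exist $0<\ep\le1$ and a real function $U\in C^2(\bR^n)$ such that
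\be\label{A}
|\na U(x)|\le C\w x^{-\ep},\qquad |\na^2U(x)|+|\na V(x)-\na U(x)|\le C\w x^{-1-\ep},
\ee
where $\w x=(1+|x|^2)^{1/2}$. One can take $U=V$ if $\p^\alpha V=O(\w x^{-\rho-|\alpha|})$ for $|\alpha|=1,2$ and some $\rho>-1$. No sign or monotonicity is required. One can take $U=0$ if $\na V=O(\w x^{-1-\rho})$ with $\rho>0$.

The second condition describes slowly increasing potentials: $V$ is smooth, $\int e^{-V}dx=1$, and for some $0<\mu<1$ and $c>0$,
\be\label{B}
|\p^\alpha V(x)|\le C\w x^{\mu-|\alpha|}\ \ (|\alpha|=1,2),\qquad x\cdot\na V(x)\ge c|x|^\mu\ \text{ for large }|x| .
\ee
In this case we fix $\chi\in C_0^\infty(\bR^n)$ with $\chi\ge0$, $\chi\not\equiv0$, and set
\be\label{F}
F(t)=\w{e^{-t(H_V+\chi)}e^{-V/2},\,e^{-V/2}} .
\ee
Finally, let $(\iota f)(x,v)=f(x)\psi_0(v)$ and $(Ju)(x,v)=u(x,-v)$. Our main result is the following.

\begin{theorem}\label{main} Let $n\ge1$.

(a). If $\na V(x)\to0$ as $|x|\to\infty$, then
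\be\label{ma}
\lim_{t\to+\infty}\|e^{-tP}-\iota\, e^{-tH_V}\iota^*\|_{L^2\to L^2}=0 .
\ee

(b). Assume (\ref{A}). Let $H=H_U$ and $0<\theta<\f12$. The nonzero eigenvalues of $P$ with real part at most $\theta$ are real and finite in number. Denote them by $\lambda_1,\dots,\lambda_N$. There exist projections $\Pi_j$ of finite rank and a bounded operator $\Omega:L^2(\bR^n)\to L^2(\bR^{2n})$ such that $P\Omega=\Omega H$ on $D(H)$, $\Omega^*J\Omega=1_{[0,\theta]}(H)$ and
\be\label{mb}
\Big\|e^{-tP}-\Omega\, e^{-tH}\,\Omega^*J-\sum_{j=1}^Ne^{-t\lambda_j}\Pi_j\Big\|_{L^2\to L^2}\le C_\theta e^{-\theta t},\qquad t\ge0 .
\ee
The constant $C_\theta$ depends only on $\theta$, and the sum is empty if $\theta$ is small enough. On the continuous spectrum, $\Omega$ is the wave operator (\ref{wave}).

(c). Assume (\ref{B}). Let $W(t)$ be the solution of (\ref{kramers}) whose initial value is a bounded probability density with compact support. Then, as $t\to+\infty$,
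\be\label{mc}
\|W(t)-\gm^2\|_{L^1}\sim2F(t),\qquad W(t)=\big(1+F(t)+o(F(t))\big)\gm^2,
\ee
the second formula holding locally uniformly in $(x,v)$. The same formulas hold for (\ref{smol}), with $e^{-V}$ in place of $\gm^2$. If $V$ is radial and $V(x)-|x|^\mu$ is constant for large $|x|$, then for some $C_V>0$
\be\label{explicit}
F(t)\sim C_V\,t^{\f{2n-3\mu}{4-2\mu}}\exp\big(-c_\mu t^{\f\mu{2-\mu}}\big),
\ee
where
\[
c_\mu=\min_{s>0}\Big(\gamma_\mu s^\mu+\f{\mu^2}4s^{2\mu-2}\Big),\qquad \gamma_\mu=\mu\int_0^1(s^{2\mu-2}-1)^{\f12}\,ds .
\]
\end{theorem}

In (b), one has $\|f\|\le\|\Omega f\|\le(1-2\theta)^{-1/2}\|f\|$ on $\Ran1_{[0,\theta]}(H)$. Thus the slowly decaying part of the KFP evolution is similar to the low-energy part of the Witten heat flow. For $\rho>0$ it is similar to that of the free heat flow. Part (c) is a comparison of a finer kind. The distances to equilibrium for (\ref{kramers}) and (\ref{smol}) are smaller than any power of $1/t$, yet their ratio tends to one. In particular, up to equivalence, they do not depend on the initial density, and $F$ does not depend on $\chi$. For (\ref{smol}) in dimension one, this relaxation is discussed in the physics literature in \cite{dbk}.

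Our method does not treat $P$ as a perturbation of the free operator at the threshold. It rests on two facts.

The first is that for \emph{every} $C^1$ potential, the part of $P$ in $\{\Re z\le\theta\}$, $\theta<\f12$, is selfadjoint for the form $\w{J\cdot,\cdot}$, which is positive definite there. In particular, non-real eigenvalues never accumulate at zero; this was the key step of \cite{w1} for short-range potentials in dimension three. The same form was used by H\'erau, Hitrik and Sj\"ostrand \cite{hhs} to prove that the exponentially small eigenvalues are real at low temperature. The underlying mechanism is that of spectrum of positive type in Krein spaces, due to Langer, Markus and Matsaev \cite{lmm} and developed for block operator matrices in \cite{llmt}. We give a direct proof, with constants independent of $V$ and $n$.

The second fact is that the variable $y=x+v$, familiar from the Smoluchowski-Kramers approximation (\cite{ne}), follows the overdamped dynamics, except that the force is evaluated at $x$ instead of $y$. The error involves the Hessian of the potential. It is therefore of short range even when the force decays very slowly.

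The paper is organized as follows. Section 2 contains the spectral theorem for general potentials. In Section 3 we prove low-energy resolvent estimates and the finiteness of the point spectrum. Section 4 is devoted to the wave operators and to the large-time behavior of the semigroup. The return to equilibrium is studied in Section 5. In Appendix A we compute $F(t)$ for the potentials $|x|^\mu$. Scalar products are linear in the first argument, and $c,C$ denote positive constants which may change from line to line.

\section{The Kramers-Fokker-Planck operator with a general potential}

In this section $V$ is any real $C^1$ function. Set $a=\na_x+\f12\na V$ and $b=\na_v+\f12v$. Then $H_V=a^*\cdot a$ and
\be\label{ab}
P=b^*\cdot b+b^*\cdot a-a^*\cdot b .
\ee
Let $\|u\|_1^2=\|u\|^2+\||v|u\|^2+\|\na_vu\|^2$. For $u\in C_0^\infty(\bR^{2n})$,
\be\label{en}
\Re\w{Pu,u}=\|bu\|^2,\qquad \|u\|_1^2\le C_n\Re\w{(P+1)u,u}.
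\ee
From now on $P$ denotes the closure of the operator defined on $C_0^\infty$, so (\ref{en}) holds on $D(P)$. We write $R(z)=(P-z)^{-1}$, and $P_0$ for the operator with $V=0$. We need the following known facts (\cite{hn}; \cite[Proposition 2.1 and Appendix A]{w1}).

\begin{prop}\label{free}
The operator $P_0$ is maximally accretive and
\be\label{sub}
\|\Delta_vu\|+\||v|^2u\|+\||D_x|^{\f23}u\|\le C(\|P_0u\|+\|u\|),\qquad u\in D(P_0).
\ee
By Fourier transform in $x$, $P_0$ is the direct integral of the operators $\hat P_0(\xi)=b^*\cdot b+iv\cdot\xi$. The spectrum of $\hat P_0(\xi)$ is $|\xi|^2+\bN$. The eigenvalue $|\xi|^2$ is simple, with eigenfunction $e^{-iv\cdot\xi}\psi_0(v)$.
\end{prop}

The next lemma is \cite[Proposition 5.5]{hn} when $V$ is smooth.

\begin{lemma}
The operator $P$ is maximally accretive and $P^*=JPJ$. In particular, $D(P)=\{u\in L^2;\ Pu\in L^2\}$. If $\na V$ is bounded, then $D(P)=D(P_0)$.
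\end{lemma}

\begin{proof}
If $\na V$ is bounded, then $\na V\cdot\na_v$ is skew-symmetric and, by (\ref{en}), $P_0$-bounded with relative bound zero. So $P$ is maximally accretive on $D(P_0)$.

In general, let $u$ be orthogonal to $(P+1)C_0^\infty$. Let $\zeta_k(x)=\zeta(x/k)$ with $\zeta\in C_0^\infty$ real and $\zeta(0)=1$. Let $P'$ be the KFP operator of a compactly supported potential equal to $V$ near $\supp\zeta_k$. For $\varphi\in C_0^\infty$, (\ref{en}) gives
\[
|\w{(P'+1)\varphi,\zeta_ku}|=|\w{(v\cdot\na\zeta_k)\varphi,u}|\le Ck^{-1}\|(P'+1)\varphi\|\|u\| .
\]
Hence $\|\zeta_ku\|\le Ck^{-1}\|u\|$, and $u=0$. Finally $JPJ\subset P^*$, and both operators are maximally accretive, so they coincide.
\end{proof}

Introduce the Hermitian form $[u,w]=\w{Ju,w}$, for which $P$ is symmetric. The first nonzero eigenvalue of $b^*\cdot b$ is $1$, and $\psi_0$ is even. Therefore
\be\label{gap}
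\|bu\|^2\ge\|(1-\iota\iota^*)u\|^2\ge\|\tfrac12(1-J)u\|^2=\tfrac12(\|u\|^2-[u,u]).
\ee
This gives the basic inequality
\be\label{key}
\|u\|^2-2\Re\w{Pu,u}\le[u,u],\qquad u\in D(P).
\ee

\begin{theorem}\label{spec}
(a). If $\Re z<\f12$ and $\Im z\ne0$, then $z\notin\sigma(P)$ and
\be\label{res}
\|R(z)\|\le\f1{1-2\Re z}\Big(2+\f1{|\Im z|}\Big).
\ee

(b). For $0<\theta<\f12$, there is a bounded projection $E_\theta$, commuting with $P$ and symmetric for $[\cdot,\cdot]$, whose range $\vH_\theta$ lies in $D(P)$ and satisfies
\be\label{equiv}
(1-2\theta)\|u\|^2\le[u,u]\le\|u\|^2,\qquad u\in\vH_\theta .
\ee
The restriction $A$ of $P$ to the Hilbert space $(\vH_\theta,[\cdot,\cdot])$ is selfadjoint and $0\le A\le\theta$. For every bounded Borel function $\varphi$,
\be\label{calc}
\|\varphi(A)E_\theta\|\le(1-2\theta)^{-1}\sup_{[0,\theta]}|\varphi| .
\ee

(c). One has $\|e^{-tP}(1-E_\theta)\|\le C_\theta e^{-\theta t}$ for $t\ge0$, where $C_\theta$ depends only on $\theta$.
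\end{theorem}

\begin{proof}
(a). Let $f=(P-z)u$. Since $[Pu,u]$ is real, $|\Im z|\,|[u,u]|\le|[f,u]|$. Thus (\ref{key}) yields
\be\label{res2}
(1-2\Re z)\|u\|^2\le2|\w{f,u}|+|\Im z|^{-1}|[f,u]| .
\ee
So $P-z$ is bounded from below. The same is true of $(P-z)^*=J(P-\bar z)J$, and (a) follows.

(b). For $\varphi\in C_0^\infty(]-\infty,\f12[)$, take an extension $\tilde\varphi\in C_0^\infty(\{\Re z<\f12\})$ with $\bar\p\tilde\varphi=O(|\Im z|^2)$. Define $\varphi(P)$ by the Helffer-Sj\"ostrand formula (see \cite{da})
\be\label{HS}
\varphi(P)=\f1\pi\int_\bC\bar\p\tilde\varphi(\zeta)R(\zeta)\,d^2\zeta .
\ee
By (\ref{res}) and Stokes' formula, this does not depend on the extension, and it vanishes if $\supp\varphi\subset\,]-\infty,0[$. The resolvent identity and the Cauchy-Pompeiu formula give
\be\label{RH}
R(z)\varphi(P)=\tilde\varphi(z)R(z)-\f1\pi\int_\bC\bar\p\tilde\varphi(\zeta)\f{R(\zeta)}{z-\zeta}\,d^2\zeta .
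\ee
Integrating against $\pi^{-1}\bar\p\tilde\psi(z)$, we obtain $\psi(P)\varphi(P)=(\psi\varphi)(P)$. We also see from (\ref{HS}) that $J\varphi(P)^*J=\bar\varphi(P)$, that $\varphi(P)$ maps into $D(P)$, and that $P\varphi(P)$ corresponds to the function $\lambda\varphi(\lambda)$.

We next show that this calculus is positive. Let $\lambda$ vary in a compact subset of $]-\infty,\f12[$ and let $\eta>0$ be small. Choose $\vartheta\in C_0^\infty(\bR)$ with $\vartheta(s)=s$ on $[-1,1]$, and put $\vartheta_\eta(s)=\vartheta((s-\lambda)/\eta)$. Rescaling (\ref{HS}) and using (\ref{res}), we find $\|\vartheta_\eta(P)\|\le C$ uniformly in $\lambda$ and $\eta$. If $\supp\varphi\subset[\lambda-\eta,\lambda+\eta]$ and $w=\varphi(P)u$, then $(P-\lambda)w=\eta\vartheta_\eta(P)w$. Hence, by (\ref{key}),
\[
[\,|\varphi|^2(P)u,u]=[w,w]\ge(1-2\lambda-2C\eta)\|w\|^2\ge0 .
\]
A quadratic partition of unity removes the restriction on the support. If $\varphi\ge0$, take a real cut-off $\psi$ equal to $1$ near $\supp\varphi$. Then $\varphi+\eta\psi^2=(\psi\sqrt{\varphi+\eta})^2$, and letting $\eta\to0$ we get $[\varphi(P)u,u]\ge0$.

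Consequently $[\varphi(P)u,w]=\int\varphi\,d\nu_{u,w}$, where the $\nu_{u,w}$ are Radon measures on $[0,\f12[$ and $\nu_{u,u}\ge0$. Their mass on a given compact set is $O(\|u\|\|w\|)$. This formula defines $\varphi(P)$ for bounded Borel functions with compact support in $[0,\f12[$. The algebraic properties above persist, as in the usual proof of the spectral theorem. Indeed, $\nu_{\psi(P)u,w}=\psi\nu_{u,w}$ for smooth $\psi$, so $\varphi(P)\psi(P)=(\varphi\psi)(P)$ for Borel $\varphi$. Taking adjoints for $[\cdot,\cdot]$ then gives $\nu_{\varphi(P)u,w}=\varphi\nu_{u,w}$.

Set $E_\theta=1_{[0,\theta]}(P)$. For $w\in\vH_\theta$ and $t\le0$, let $w(t)=(e^{-t\lambda}1_{[0,\theta]})(P)w$. Then $w'=-Pw$, $\|w(t)\|=O(e^{\theta|t|})$ and $[w(t),w(t)]\le e^{2\theta|t|}[w,w]$. By (\ref{key}),
\[
\f d{dt}\big(e^t\|w(t)\|^2\big)\le e^t[w(t),w(t)]\le e^{(1-2\theta)t}[w,w].
\]
Integration over $]-\infty,0]$ proves (\ref{equiv}). The assertions on $A$ follow, and $\varphi(A)E_\theta=(\varphi1_{[0,\theta]})(P)$. From $[E_\theta u,E_\theta u]=[E_\theta u,u]\le\|E_\theta u\|\|u\|$ and (\ref{equiv}) we get $[E_\theta u,E_\theta u]\le(1-2\theta)^{-1}\|u\|^2$. This implies (\ref{calc}).

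(c). Take $\theta<\theta'<\f12$, and a cut-off $\psi\in C_0^\infty(]-\infty,\f12[)$ whose extension $\tilde\psi$ equals $1$ near $[-1,\theta']+i[-1,1]$. By (\ref{res}) and (\ref{RH}), $G(z)=R(z)(1-\psi(P))$ extends holomorphically to $\Re z<\theta'$, where it is bounded by a constant $C_\theta$. With $z'=-1+i\Im z$,
\[
G(z)u=\big(1-\psi(P)+(z-z')G(z)\big)R(z')u .
\]
Since $\int_\bR\|R(-1+i\tau)u\|^2d\tau\le\pi\|u\|^2$, the function $G(z)u$ belongs to the Hardy space of the half-plane $\Re z<\theta$. The Paley-Wiener theorem gives
\[
\int_0^\infty e^{2\theta t}\|e^{-tP}(1-\psi(P))u\|^2dt\le C_\theta\|u\|^2 .
\]
The norm under the integral is nonincreasing in $t$, so $\|e^{-tP}(1-\psi(P))\|\le C_\theta e^{-\theta t}$. The remaining term $e^{-tP}(\psi(P)-E_\theta)$ corresponds to the function $e^{-t\lambda}\psi(\lambda)1_{\{\lambda>\theta\}}$. It is estimated by (\ref{calc}), applied with a larger value of $\theta$.
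\end{proof}

The number $\f12$ is optimal. For $n=1$ and $V=\omega^2x^2/2$, the span of $x\gm$ and $v\gm$ is invariant under $P$, with eigenvalues $\f12\pm i(\omega^2-\f14)^{1/2}$ if $\omega>\f12$.

\begin{cor}\label{kernel}
One has $\ker P=\bC\gm\cap L^2$. As $t\to+\infty$, $e^{-tP}$ converges strongly to the orthogonal projection onto $\ker P$.
\end{cor}

\begin{proof}
If $Pu=0$, then $bu=0$ by (\ref{en}), so $u=\iota f$. Then (\ref{ab}) gives $af=0$, that is, $u\in\bC\gm$. By Theorem \ref{spec}, $e^{-tP}$ converges strongly to $1_{\{0\}}(P)$. This is a projection onto $\ker P$, symmetric for $[\cdot,\cdot]$. It is orthogonal because $J\gm=\gm$.
\end{proof}

\section{Low-energy spectral properties of the Kramers-Fokker-Planck operator}

In this section we assume (\ref{A}) and write
\[
H=H_U=-\Delta+W_0-\tfrac12\Delta U,\qquad W_0=\tfrac14|\na U|^2 .
\]
Note that $W_0+\w x|\na W_0|+\w x|\Delta U|\le C\w x^{-\ep}$.

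We call \emph{$K$-weight} a smooth, bounded function $m(x)>0$ with $|\na m|\le Km$. Since $P(mu)=mPu+(v\cdot\na m)u$, (\ref{en}) shows that for such weights
\be\label{wen}
\|mu\|_1\le C_K(\|mu\|+\|mPu\|),\qquad u\in D(P).
\ee
Moreover, (\ref{sub}) and (\ref{en}) imply that for $r>0$
\be\label{comp}
u\mapsto\w x^{-r}u\ \text{ is compact from $D(P)$ to the space normed by $\|\cdot\|_1$.}
\ee

We pass to the variable $y=x+v$ by means of the operator
\be\label{S}
Su(y)=\int_{\bR^n}\psi_0(v)\,e^{\f12(U(y)-U(y-v))}\,u(y-v,v)\,dv .
\ee
Let $S_0$ denote the same operator with $U=0$.

\begin{lemma}\label{inter}
The operator $S$ maps $D(P)$ into $H^2(\bR^n)$, and $HS=SP+B$ on $D(P)$, where for every $K$-weight $m$
\be\label{Sb}
\|mSu\|\le C_K\|mu\|,\qquad \|m\na Su\|+\|\w x^{1+\ep}mBu\|\le C_K\|mu\|_1 .
\ee
The first estimate does not require $m$ to be bounded.
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty$. Let $P_U$ and $\gm_U$ be $P$ and $\gm$ with $V$ replaced by $U$. Then $S=e^{U/2}M\gm_U$, where $Mg(y)=\int g(y-v,v)\,dv$. One has $M\na_x=M\na_v=\na M$, and
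\begin{align*}
\gm_UP_U\gm_U^{-1}&=-\Delta_v+(\na_x-\na_v)\cdot v-\na_v\cdot\na U(x),\\
e^{-U/2}He^{U/2}&=-\Delta-\na\cdot\na U(y),
\end{align*}
where the right-hand sides are compositions of operators. Also $\na U(y)M=M\na U(x+v)$ and $-\na_v\gm_U=\gm_Ub^*$. It follows that $\na Su=\f12(\na U)Su-Sb^*u$, and that $HS=SP+B$ with
\[
Bu=S\Big(\na(V-U)\cdot\na_vu+b^*\cdot\big((\na U(x+v)-\na U(x))u\big)\Big).
\]
By (\ref{A}) and Peetre's inequality, the argument of $S$ is bounded pointwise by $C\w x^{-1-\ep}\w v^4(|u|+|\na_vu|)$. The kernel in (\ref{S}) is at most $\psi_0(v)e^{C|v|}$, and $m(y)\le e^{K|v|}m(y-v)$. Thus (\ref{Sb}) follows from the Cauchy-Schwarz inequality in $v$.
\end{proof}

The operator $S$ has a large kernel. At low energies, however, $Su$ controls $u$.

\begin{lemma}\label{red}
There exist $0<\delta\le1$ and $C$ such that
\be\label{redu}
\|mu\|\le C\big(\|m(P-z)u\|+\|mSu\|+\|\w x^{-\ep}mu\|\big)
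\ee
for all $\delta$-weights $m$, all $u\in D(P)$ and all $z$ with $0\le\Re z\le\f12$, $|\Im z|\le1$.
\end{lemma}

\begin{proof}
We first prove
\be\label{red0}
\|u\|\le C(\|(P_0-z)u\|+\|S_0u\|).
\ee
The Fourier transform of $S_0u$ is $\int\psi_0(v)e^{-iv\cdot\xi}\hat u(\xi,v)\,dv$, so the frequencies can be treated separately. For large $|\xi|$, (\ref{red0}) follows from (\ref{sub}). Suppose that it fails for bounded $\xi$. The form domain of the harmonic oscillator is compactly embedded in $L^2(\bR^n_v)$, so we find $\xi$, $z$ and $\phi\ne0$ with
\[
\hat P_0(\xi)\phi=z\phi,\qquad \int\psi_0e^{-iv\cdot\xi}\phi\,dv=0 .
\]
Since $\Re z<1$, Proposition \ref{free} shows that $\phi$ is a multiple of $e^{-iv\cdot\xi}\psi_0$. This contradicts $\int\psi_0^2e^{-2iv\cdot\xi}dv=e^{-2|\xi|^2}$.

Now apply (\ref{red0}) to $mu$. One has
\[
(P_0-z)(mu)=m(P-z)u+(v\cdot\na m)u+\na V\cdot\na_v(mu),
\]
and, with $y=x+v$,
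\[
\Big|1-\f{m(y)}{m(x)}e^{\f12(U(y)-U(x))}\Big|\le C(\delta+\w x^{-\ep})e^{C|v|}.
\]
Together with (\ref{wen}), this shows that $\|(P_0-z)(mu)\|+\|S_0(mu)-mSu\|$ is at most
\[
C\big(\|m(P-z)u\|+\delta\|mu\|+\|\w x^{-\ep}mu\|\big),
\]
with $C$ independent of $\delta\le1$. The middle term is absorbed for small $\delta$.
\end{proof}

Fix this $\delta$ and put $s=\f12+\f\ep4$. The two lemmas allow us to transfer positive commutator estimates for Schr\"odinger operators to $P$. We begin with an estimate in the spirit of Lavine \cite{la}.

\begin{theorem}\label{lap}
Let $I\subset\,]0,\f12[$ be a compact set containing no eigenvalue of $P$. Then
\[
\sup_{\Re z\in I,\ \Im z\ne0}\|\w x^{-s}R(z)\w x^{-s}\|<\infty .
\]
\end{theorem}

\begin{proof}
By (\ref{res}) we may assume $0<|\Im z|\le1$. For $L\ge1/\delta$, $m_L=\w{x/L}^{-s}$ is a $\delta$-weight. Let $u\in D(P)$ and $f=(P-z)u$. We claim that
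\be\label{claim}
\|m_Lu\|\le C\|1_{\{|x|\le r\}}u\|+C_L\|\w x^sf\| ,
\ee
where $C$ and $r$ are \emph{independent of $L$}.

Let $\Phi(x)=\Theta(\w x)$ with $\Theta'(\tau)=2-\tau^{1-2s}$. With $e=x/\w x$,
\[
\na^2\Phi=\w x^{-1}\Theta'(\w x)(1-e\otimes e)+\Theta''(\w x)\,e\otimes e\ge(2s-1)\w x^{-2s}.
\]
Put $\Phi_L(x)=L^2\Phi(x/L)$ and $\vD_L=\na\Phi_L\cdot\na+\f12\Delta\Phi_L$. Uniformly in $L$,
\begin{gather*}
\na^2\Phi_L\ge c\,m_L^2,\qquad |\Delta^2\Phi_L|+|\Delta m_L^2|\le C\w x^{-1}m_L^2,\\
|\na\Phi_L|+|\Delta\Phi_L|\le C\min(\w x,L)\le C\w x^{2s}m_L^2 .
\end{gather*}
For $w\in H^2$ and $g=(-\Delta+W_0-z)w$, integration by parts gives
\begin{align*}
\Re\w{g+zw,\vD_Lw}&=\int\na^2\Phi_L(\na w,\na\bar w)-\int\big(\tfrac14\Delta^2\Phi_L+\tfrac12\na\Phi_L\cdot\na W_0\big)|w|^2,\\
\Re\w{g,m_L^2w}&=\|m_L\na w\|^2+\int\big(m_L^2(W_0-\Re z)-\tfrac12\Delta m_L^2\big)|w|^2 .
\end{align*}
As $\vD_L$ is skew-symmetric, $|\Re\w{zw,\vD_Lw}|\le C_L|\Im z|\|w\|_{H^1}^2$. The first identity controls $\|m_L\na w\|$. Since $\Re z\ge\min I>0$, the second one then controls $\|m_Lw\|$. We obtain
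\be\label{mor}
\|m_Lw\|^2\le C\|\w x^{2s}m_Lg\|^2+C\|\w x^{-\f\ep4}m_Lw\|^2+C_L|\Im z|\|w\|_{H^1}^2 .
\ee

Take $w=Su$, so that $g=Sf+Bu+\f12(\Delta U)w$. Since $2s=1+\f\ep2$, (\ref{Sb}) and (\ref{wen}) give
\[
\|\w x^{2s}m_Lg\|\le C_L\|\w x^sf\|+C\|\w x^{-\f\ep2}m_Lu\|,\qquad \|w\|_{H^1}\le C(\|u\|+\|f\|).
\]
Moreover, (\ref{res2}) shows that $|\Im z|\|u\|^2\le C\|\w x^sf\|\|m_Lu\|$. Combining these bounds with (\ref{mor}) and (\ref{redu}), we find
\[
\|m_Lu\|\le C\|\w x^{-\f\ep4}m_Lu\|+C_L\|\w x^sf\| .
\]
This implies (\ref{claim}) for $r$ large.

Suppose now that the theorem is false. By (\ref{claim}), there exist $u_k\in D(P)$ and non-real $z_k\to z$ with $\Re z_k\in I$, $\|1_{\{|x|\le r\}}u_k\|=1$ and $\|\w x^s(P-z_k)u_k\|\to0$. By (\ref{claim}) and (\ref{wen}), $m_Lu_k$ is bounded in $D(P)$. By (\ref{comp}), a subsequence converges in $L^2$, locally in $x$, to a solution $u\ne0$ of $(P-z)u=0$. Passing to the limit in (\ref{claim}) gives $\|m_Lu\|\le C$ for every $L$. Letting $L\to\infty$, we get $u\in L^2$. So $z$ is an eigenvalue of $P$. It is real by Theorem \ref{spec}(a), hence it lies in $I$. This is a contradiction.
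\end{proof}

Next we treat the embedded eigenvalues by the method of Froese and Herbst \cite{fh}. The point is that the decay estimate is uniform down to the threshold.

\begin{theorem}\label{eig}
There exists $C$ such that $\|e^{\delta\w x}u\|\le C\|u\|$ whenever $u\in D(P)$, $Pu=\lambda u$ and $0<\lambda<\f12$. For each $\theta<\f12$, the eigenfunctions with eigenvalues in $]0,\theta]$ span a finite-dimensional space.
\end{theorem}

\begin{proof}
Take $\zeta\in C_0^\infty(\bR)$, nonincreasing on $\bR_+$, with $\zeta(0)=1$. For $0\le\eta\le1$, define a radial function $\phi$ by
\[
\phi(0)=0,\qquad \na\phi=\gamma(x)x,\qquad \gamma(x)=\delta\w x^{-1}\zeta(\eta\log\w x),
\]
and put $p=|\na\phi|^2$. For $\eta>0$, $e^\phi$ is a $\delta$-weight. It increases to $e^{\delta(\w x-1)}$ as $\eta\downarrow0$.

Let $\vD=x\cdot\na+\f n2$. For $w\in H^2$ with compact support, set $\tilde w=e^\phi w$ and $g=(-\Delta+W_0-\lambda)w$. Then
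\[
e^\phi g=(-\Delta+W_0-p-\lambda+2\gamma\vD+x\cdot\na\gamma)\tilde w ,
\]
and therefore
\[
\Re\w{e^\phi g,(2\vD-1)\tilde w}=\|\na\tilde w\|^2+4\|\gamma^{\f12}\vD\tilde w\|^2+\int Y|\tilde w|^2 ,
\]
where
\[
Y=\lambda+p+x\cdot\na p-W_0-x\cdot\na W_0-(x\cdot\na)^2\gamma\ge\lambda+p-C\eta-C\w x^{-\ep}.
\]
Thus $Y\ge c_0-C\w x^{-\ep}$ in each of the following cases:
\begin{itemize}
\item[(i)] $0<\eta\le c\lambda$, with $c_0=\lambda/2$;
\item[(ii)] $\eta=0$, with $c_0=\delta^2$.
\end{itemize}
In both cases we obtain, with a constant depending on $\lambda$ and $\eta$ only through $c_0$,
\be\label{carl}
\|e^\phi w\|\le C\big(\|\w xe^\phi g\|+\|\w x^{-\f\ep2}e^\phi w\|\big).
\ee
By cutting off at $|x|\sim k$ and letting $k\to\infty$, this extends to all $w\in H^2$ such that $e^\phi w$, $e^\phi\na w$ and $\w xe^\phi g$ are in $L^2$.

Let $Pu=\lambda u$ and $w=Su$. Then $g=Bu+\f12(\Delta U)w$, so $\|\w xe^\phi g\|\le C\|\w x^{-\ep}e^\phi u\|$ by (\ref{Sb}) and (\ref{wen}). In case (i), (\ref{carl}) and (\ref{redu}) give $\|e^\phi u\|\le C\|\w x^{-\ep/2}e^\phi u\|$. Since $\phi\le\delta|x|$, this implies $\|e^\phi u\|\le C_\lambda\|u\|$ uniformly in $\eta$. Hence $e^{\delta\w x}u\in L^2$.

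By monotone convergence, (\ref{wen}), (\ref{Sb}) and (\ref{redu}) now hold for this $u$ with the weight corresponding to $\eta=0$. We can therefore repeat the argument in case (ii), where the constant does not depend on $\lambda$. This proves the first assertion.

By (\ref{comp}), the normalized eigenfunctions with eigenvalues in $]0,\theta]$ form a precompact set. They belong to $\vH_\theta$, because $\varphi(P)u=\varphi(\lambda)u$. In view of (\ref{equiv}), there is no infinite family of such eigenfunctions which is orthonormal for $[\cdot,\cdot]$. As $A$ is selfadjoint, the second assertion follows.
\end{proof}

\section{Large-time behavior of the semigroup}

We continue to assume (\ref{A}), and fix $0<\theta<\f12$. Let $\vH_c$ be the continuous subspace of $A$ in $(\vH_\theta,[\cdot,\cdot])$, and let $\vK=\Ran1_{]0,\theta]}(H)$. Put $T=JS^*$, that is,
\[
Tf(x,v)=\psi_0(v)\,e^{\f12(U(x-v)-U(x))}f(x-v).
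\]

\begin{theorem}\label{ac}
Assume (\ref{A}). For every $f\in\vK$ the limits
\be\label{wave}
\Omega_\pm f=\lim_{t\to\pm\infty}e^{itA}E_\theta\,T\,e^{-itH}e^Hf
\ee
exist. The operators $\Omega_\pm$ are unitary from $\vK$ onto $(\vH_c,[\cdot,\cdot])$, and $A\Omega_\pm=\Omega_\pm H$.
\end{theorem}

\begin{proof}
\emph{Step 1: local decay.} Let $\vO=\,]0,\theta[\,\setminus\sigma_p(P)$. By Theorem \ref{eig}, only finitely many points are removed. Let $\varphi\in C_0^\infty(\vO)$ be real.

By Theorem \ref{spec}(c), $R(z)(1-E_\theta)$ is uniformly bounded when $\Re z$ stays in a compact subset of $\vO$. Hence Theorem \ref{lap} holds on such sets with $(A-z)^{-1}E_\theta$ in place of $R(z)$. By Kato's smoothness theorem (\cite[Section XIII.7]{rs}), this bound implies that $A$ is absolutely continuous on $\vO$ and that
\be\label{sm1}
\int_\bR\|\w x^{-s}e^{-itA}\varphi(A)u\|_1^2\,dt\le C\|u\|^2,\qquad u\in\vH_\theta .
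\ee
Here we used (\ref{wen}) to pass from $\|\cdot\|$ to $\|\cdot\|_1$.

The operator $H$ is a Schr\"odinger operator with long-range part $W_0$ and short-range part $-\f12\Delta U$. It has no positive eigenvalue (\cite[Theorem XIII.58]{rs}). Moreover $\w x^{-s}(H-z)^{-1}\w x^{-s}$ is uniformly bounded for $\Re z$ in compact subsets of $]0,\infty[$. This is classical (\cite{is,la}), and also follows from (\ref{mor}) as above. So $H$ is absolutely continuous on $]0,\infty[$ and
\be\label{sm2}
\int_\bR\|\w x^{-s}e^{-itH}\varphi(H)f\|^2dt\le C\|f\|^2 .
\ee

\emph{Step 2: existence.} Lemma \ref{inter} gives $(H-z)^{-1}S-SR(z)=-(H-z)^{-1}BR(z)$. By (\ref{comp}) and (\ref{res}), this operator is compact, with norm $O(|\Im z|^{-2})$ on $\supp\tilde\varphi$. Using (\ref{HS}), and then taking adjoints, we see that
\be\label{cc}
\varphi(H)S-S\varphi(P)\quad\text{and}\quad T\varphi(H)-\varphi(P)T\quad\text{are compact.}
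\ee
For $u_t=e^{-itA}\varphi(A)u$ and $f_t=e^{-itH}\varphi(H)f$, one has
\[
\Big|\f d{dt}\w{Su_t,f_t}\Big|=|\w{Bu_t,f_t}|\le C\|\w x^{-s}u_t\|_1\|\w x^{-s}f_t\| .
\]
By (\ref{sm1}), (\ref{sm2}) and the Cauchy-Schwarz inequality in $t$, the operator $\varphi(H)e^{itH}Se^{-itA}\varphi(A)$ and its adjoint $\varphi(A)e^{itA}E_\theta Te^{-itH}\varphi(H)$ converge strongly as $t\to\pm\infty$.

On vectors with $\varphi(A)u=u$ and $\varphi(H)f=f$, the cut-offs on the left can be dropped, by (\ref{cc}) and the weak convergence of $u_t$ and $f_t$ to zero. As $\varphi$ varies, these vectors are dense in $\vH_c$ and $\vK$. Thus the strong limits
\[
Z_\pm=\lim e^{itH}Se^{-itA}:\vH_c\to\vK,\qquad Z_\pm'=\lim e^{itA}E_\theta Te^{-itH}:\vK\to\vH_c
\]
exist. They are adjoint to each other and intertwine $A$ and $H$, and $\Omega_\pm=Z_\pm'e^H$.

\emph{Step 3: isometry.} Let $f\in\vK$ and $f_t=e^{-itH}f$. By (\ref{cc}), $(1-E_\theta)Tf_t\to0$. Let $T_0=JS_0^*$. Then $\|(T-T_0)f_t\|\le C\|\w x^{-\ep}f_t\|\to0$. By Fourier transform, $T_0^*JT_0=e^{2\Delta}$. Since $e^{2\Delta}-e^{-2H}$ is compact,
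\[
[Z_\pm'f,Z_\pm'f]=\lim\,[T_0f_t,T_0f_t]=\lim\,\w{e^{2\Delta}f_t,f_t}=\|e^{-H}f\|^2 .
\]
So $\Omega_\pm$ is isometric.

\emph{Step 4: completeness.} The range of $\Omega_\pm$ is closed, and its orthogonal complement in $\vH_c$ is $\ker Z_\pm$. This kernel is invariant under the spectral projections of $A$. It therefore suffices to consider $u\in\ker Z_\pm$ with spectral support in an interval $[\lambda-\eta,\lambda+\eta]$, where $\lambda\in[0,\theta]$ and $\eta$ is small. For $u_t=e^{-itA}u$ we have $\|(P-\lambda)u_t\|\le C_\theta\eta\|u_t\|$. Lemma \ref{red} with $m=1$ then gives
\[
\|u_t\|\le C(\|Su_t\|+\|\w x^{-\ep}u_t\|).
\]
As $t\to\pm\infty$, the first term tends to $C\|Z_\pm u\|=0$, and the second tends to zero by (\ref{comp}). Since $[u_t,u_t]=[u,u]$, we conclude that $u=0$.
\end{proof}

The next result requires no rate of decay of the force.

\begin{theorem}\label{norm}
If $V\in C^1$ and $\na V\to0$ at infinity, then (\ref{ma}) holds.
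\end{theorem}

\begin{proof}
We first prove that
\be\label{rescv}
\lim_{\lambda\downarrow0}\lambda\,\|R(-\lambda)-\iota(H_V+\lambda)^{-1}\iota^*\|=0 .
\ee
By (\ref{en}) and (\ref{gap}), $\|(1-\iota\iota^*)R(-\lambda)\|\le\lambda^{-1/2}$. Since $P^*=JPJ$, also
\be\label{perp}
\|R(-\lambda)(1-\iota\iota^*)\|\le\lambda^{-\f12}.
\ee
Let $\|g\|\le1$, $0<\lambda\le1$, $f=(H_V+\lambda)^{-1}g$ and $h=af$. Then $\|h\|\le\lambda^{-1/2}$ and $\|H_Vf\|\le1$. The relations $a^*\cdot h=H_Vf$ and $a_jh_k=a_kh_j$ read
\[
\dv h=-H_Vf+\tfrac12\na V\cdot h,\qquad \p_jh_k-\p_kh_j=\tfrac12(h_j\p_kV-h_k\p_jV).
\]
Hence $h\in H^1$ and $\|\na h\|\le C(1+\||\na V|h\|)$.

In particular, the operators $M_\lambda=\lambda^{1/2}a(H_V+\lambda)^{-1}$ are uniformly bounded from $L^2$ to $H^1$. By the polar decomposition of $a$ and the spectral theorem, $M_\lambda^*\to0$ strongly. Thus $M_{\lambda_k}g_k\to0$ weakly in $H^1$ whenever $\lambda_k\to0$ and $\|g_k\|\le1$. Multiplication by $|\na V|$ is compact from $H^1$ to $L^2$. Therefore, uniformly in $g$,
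\[
\||\na V|h\|+\|\na h\|=o(\lambda^{-\f12}).
\]

Set $u=\iota f-\sum_jb_j^*\iota h_j\in D(P)$. By (\ref{ab}),
\[
(P+\lambda)u=\iota g-r,\qquad r=\lambda\sum_jb_j^*\iota h_j+\sum_{j,k}b_j^*b_k^*\iota\,a_jh_k .
\]
One has $\iota^*r=0$ and $\|r\|=o(\lambda^{-1/2})$. So (\ref{perp}) gives
\[
\|R(-\lambda)\iota g-\iota f\|\le\|h\|+\lambda^{-\f12}\|r\|=o(\lambda^{-1}).
\]
Together with (\ref{perp}), this proves (\ref{rescv}).

Given $\eta>0$, choose a polynomial $p$ with $p(0)=0$ and $|e^{-\tau}-p((1+\tau)^{-1})|\le\eta$ for all $\tau\ge0$. By (\ref{rescv}) with $\lambda=1/t$,
\[
\limsup_{t\to\infty}\|p((1+tP)^{-1})-\iota e^{-tH_V}\iota^*\|\le\eta .
\]
Let $E=E_{1/4}$. By (\ref{calc}), $\|(e^{-tP}-p((1+tP)^{-1}))E\|\le2\eta$. By Theorem \ref{spec}(c), both $e^{-tP}(1-E)$ and
\[
(1+tP)^{-1}(1-E)=\int_0^\infty e^{-\tau}e^{-\tau tP}(1-E)\,d\tau
\]
tend to zero in norm. The upper limit in (\ref{ma}) is therefore at most $3\eta$.
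\end{proof}

\section{Return to equilibrium for slowly increasing potentials}

In this section we assume (\ref{B}). The quantity to be computed is subexponentially small, so all errors have to be estimated relative to it. We use again the variable $y=x+v$, this time together with the maximum principle. The scheme is that of renewal theory for subexponential distributions (\cite{cnw}).

Put $\beta=\f\mu{2-\mu}$, $d\pi=e^{-V}dx$ and $\Lambda=\Delta-\na V\cdot\na=-e^{V/2}H_Ve^{-V/2}$. Let
\[
Q_t=e^{t(\Lambda-\chi)},\qquad h_t=Q_t1 .
\]
Thus $h_t(x)$ is the survival probability of the diffusion generated by $\Lambda$, started at $x$ and killed at rate $\chi$. It is positive and nonincreasing in $t$. One has
\[
F(t)=\int h_t\,d\pi,\qquad f(t):=-F'(t)=\int\chi h_t\,d\pi .
\]
Below, $*$ denotes convolution in time on $[0,\infty[$.

\begin{lemma}\label{subexp}
Both $F(t)$ and $f(t)$ lie between $ce^{-Ct^\beta}$ and $Ce^{-ct^\beta}$. As $t\to\infty$, $f(t)=o(F(t))$, and $F(t+s)\sim F(t)$ for fixed $s$. Moreover,
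\begin{gather}
f(s)f(t-s)\le Ce^{-c\min(s,t-s)^\beta}f(t)\quad(0\le s\le t),\qquad f*f\le Cf,\label{ff}\\
\lim_{t\to\infty}\f1{F(t)}\int_{t_0}^tF(t-s)f(s)\,ds=F(t_0)\qquad(t_0\ge0).\label{Ff}
\end{gather}
\end{lemma}

\begin{proof}
Outside a ball, $\f14|\na V|^2-\f12\Delta V\ge c\w x^{2\mu-2}$. Combined with the Poincar\'e inequality on a large ball, this gives $H_V+\chi\ge c\w x^{2\mu-2}$. We argue as in \cite{rw}. Since $h_t\le1$, for $r\ge1$
\[
\f d{dt}\int h_t^2\,d\pi\le-cr^{2\mu-2}\Big(\int h_t^2\,d\pi-Ce^{-cr^\mu}\Big).
\]
Hence $F(2t)=\int h_t^2d\pi\le e^{-ctr^{2\mu-2}}+Ce^{-cr^\mu}$. The choice $r=t^{1/(2-\mu)}$ gives the upper bound for $F$.

For large $|x|$, the drift is $O(|x|^{\mu-1})$ on the ball $B(x,|x|/2)$, and $\chi$ vanishes there. With probability at least $\f12$, the diffusion started at $x$ stays in this ball up to time $c|x|^{2-\mu}$. So $h_t(x)\ge\f12$ for $|x|\ge C\w t^{1/(2-\mu)}$, which gives the lower bound for $F$.

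The functions $F$ and $f$ are Laplace transforms of positive measures, hence decreasing and log-convex. The bounds for $f$ follow from $\f t2f(t)\le F(t/2)$ and from $Ktf(t)\ge F(t)-F(Kt)$ with $K$ large.

Let $k=-\log F$ or $k=-\log f$. By concavity, $tk'(t)\le k(t)-k(0)\le C\w t^\beta$, so $k'\to0$. This shows that $f=o(F)$, $F(t+s)\sim F(t)$ and $f(t+s)\sim f(t)$. Now take $k=-\log f$ and $s\le t/2$. For a small fixed $\eta>0$, concavity gives
\[
k(s)+k(t-s)-k(t)\ge k(s)-sk'(s)\ge k(\eta s)-\eta sk'(s)\ge(c\eta^\beta-C\eta)s^\beta-C .
\]
This proves (\ref{ff}). By dominated convergence, $(f*f)/f\to2\int_0^\infty f=2$. Since $F+F*f=\int_t^\infty f*f$, we get $F*f\sim F$. Subtracting the integral over $[0,t_0]$ gives (\ref{Ff}).
\end{proof}

Let $\kappa=\f{1-\mu}2$ and set
\[
\omega=\w x^{\mu-2-\kappa},\qquad \omega_1=\w x^{-\kappa}\omega=\w x^{2\mu-3},\qquad w_t=\int_0^tQ_s(\omega h_{t-s})\,ds .
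\]
Then $w\ge0$, $w_0=0$ and $(\p_t-\Lambda+\chi)w=\omega h$. This function will absorb the error caused by inertia.

\begin{lemma}\label{hlem}
Uniformly in $t\ge0$ and $x\in\bR^n$,
\begin{gather}
|\na h_t|\le C\w x^{\mu-1}h_t,\qquad e^{-C\w x^\mu}f(t)\le h_t(x)\le e^{C\w x^\mu}f(t),\label{h1}\\
\int\omega h_t\,d\pi\le Cf(t),\label{h2}\\
w_t\le Ch_t,\qquad |\na w_t|\le C\w x^{\mu-1}h_t .\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
Extend $h_t$ by $1$ for $t<0$. Then $\p_th=(\Lambda-1_{\{t>0\}}\chi)h$ on $\bR\times\bR^n$. Fix $(t,x)$ and let $\ell=\w x^{1-\mu}$. For $|y|\le4$, the function $(s,y)\mapsto h_{t+\ell^2s}(x+\ell y)$ solves a heat equation whose lower-order coefficients are bounded independently of $(t,x)$. We apply the interior gradient estimate, the parabolic Harnack inequality (\cite{li}) and the monotonicity in time:
\be\label{harnack}
\ell|\na h_t(x)|\le C\sup_{[t-\ell^2,t]\times B(x,\ell)}h\le C'h_{t+\ell^2}(x)\le C'h_t(x).
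\ee
This is the first bound in (\ref{h1}). Integrating it gives $|\log(h_t(x)/h_t(0))|\le C\w x^\mu$. The second bound follows, because $f=\int\chi h\,d\pi$.

The function $\Phi=1-\w x^{-\kappa}$ satisfies $0\le\Phi\le1$, and $-\Lambda\Phi\ge c\,\omega$ outside a ball. Also
\[
\int(-\Lambda\Phi)h_t\,d\pi=\int\Phi(-\p_th_t-\chi h_t)\,d\pi\le f(t).
\]
Inside the ball we use (\ref{h1}). This proves (\ref{h2}).

For $r\ge1$, let $w_t^r=\int_0^tQ_s(1_{\{|x|\le r\}}h_{t-s})\,ds$. The integrand is at most $Q_sh_{t-s}=h_t$. For $|x|\le r$, by (\ref{h1}) and (\ref{ff}), it is also at most
\[
h_s(x)\sup_{|y|\le r}h_{t-s}(y)\le e^{Cr^\mu}f(s)f(t-s)\le e^{C'r^\mu-c\min(s,t-s)^\beta}h_t(x).
\]
Integrating the smaller of the two bounds, we get $w^r_t\le Cr^{\mu/\beta}h_t=Cr^{2-\mu}h_t$ for $|x|\le r$. For $|x|>r$, $w^r$ and $h$ solve the same homogeneous equation, and $w_0^r=0$. So the maximum principle extends this inequality to all $x$. Since
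\[
\omega\le C\sum_{j\ge0}2^{j(\mu-2-\kappa)}1_{\{|x|\le2^j\}},
\]
we obtain $w_t\le C\sum_j2^{-j\kappa}h_t$.

Finally, extend $w$ by $0$ for $t<0$. The interior gradient estimate bounds $\ell|\na w_t(x)|$ by $C\sup(w+\ell^2\omega h)$, the supremum being taken over the cylinder in (\ref{harnack}). There $\ell^2\omega\le C$, so this is at most $Ch_t(x)$.
\end{proof}

Let $(\cdot,\cdot)$ be the scalar product of $L^2(\gm^2dxdv)$. Let $Z_t$ be the Langevin process, with generator
\[
\vL=\Delta_v-v\cdot\na_v+v\cdot\na_x-\na V(x)\cdot\na_v .
\]
It leaves $\gm^2dxdv$ invariant, and the adjoint of $\vL$ is $\vL^*=J\vL J=-\gm^{-1}P\gm$. Since $\na V$ is bounded, $\bE_{x,v}\,e^{C|Z_s|}$ is locally bounded in $(s,x,v)$ for each $C$. In the variables $(y,v)$, $y=x+v$,
\[
\vL=(\na_y+\na_v)^2-v\cdot\na_v-\na V(y-v)\cdot(\na_y+\na_v).
\]
In particular, for a function of $y$ alone,
\be\label{Ly}
\vL g=\Lambda g+\Gamma\cdot\na g,\qquad \Gamma=\na V(y)-\na V(y-v),
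\ee
and $|\Gamma|\le C\min(1,\w y^{\mu-2}\w v^3)$.

\begin{lemma}\label{hit}
Let $\tau$ be the first time at which $Z_t$ lies in a sufficiently large closed ball $K\subset\bR^{2n}$ centered at $0$. Then $\bP_{x,v}(\tau>t)\le Ce^{C|v|}h_t(x)$.
\end{lemma}

\begin{proof}
In this proof $h,w,\omega,\omega_1$ are evaluated at $y$. Put $p=\omega_1h$ and
\[
\Psi=h+w+p\,\w v^N .
\]
By (\ref{Ly}), (\ref{h1}), (\ref{h3}) and $\chi\le C\omega_1$,
\[
(\p_t-\vL)(h+w)=\omega h-\chi(h+w)-\Gamma\cdot\na(h+w)\ge p\,(\w y^\kappa-C_0\w v^3).
\]
Also $|\na p|+|(\p_t-\vL)p|\le C_1p$. Using the term $v\cdot\na_v\w v^N$, we get
\[
(\p_t-\vL)(p\w v^N)\ge p\big((N-C_1)\w v^N-C_N\w v^{N-1}\big).
\]
The constants $C_0,C_1$ do not depend on $N$. For $N\ge C_0+C_1+3$, it follows that
\[
(\p_t-\vL)\Psi\ge p\,(\w y^\kappa+\w v^N-C_N\w v^{N-1}).
\]
The right-hand side is nonnegative outside a compact set independent of $t$. Since $\Psi\ge0$ and $\Psi_0\ge1$, It\^o's formula and Fatou's lemma give $\bP_{x,v}(\tau>t)\le\Psi_t\le C\w v^Nh_t(x+v)$. By (\ref{h1}), $h_t(x+v)\le e^{C|v|}h_t(x)$.
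\end{proof}

\begin{theorem}\label{return}
Let $g$ be a real bounded Borel function on $\bR^{2n}$ with compact support. Put $\alpha=(g,1)$ and $e_t=e^{t\vL}g-\alpha$. Then, as $t\to\infty$,
\[
\f{e_t}{F(t)}\to\alpha\ \text{ locally uniformly},\qquad \f{(|e_t|,1)}{F(t)}\to2|\alpha| .
\]
The same holds on $\bR^n$, with $\vL$ and $\gm^2dxdv$ replaced by $\Lambda$ and $d\pi$.
\end{theorem}

\begin{proof}
We may assume $\alpha\ge0$ and $\supp g\subset K$. Introduce the nondecreasing function
\[
M(t)=1+\sup|e_0|+\sup_{0\le s\le t}\ \sup_K\f{|e_s|}{F(s)} .
\]
We do not know at this stage that it is bounded.

\emph{Step 1: normalized limits are constant.} By the strong Markov property,
\be\label{markov}
e_t(x,v)=\bE_{x,v}\,e_{t-\tau\wedge t}(Z_{\tau\wedge t}).
\ee
So $|e_t|\le M(t)\,\bE_{x,v}F(t-\tau\wedge t)$. Since $F(t-\tau\wedge t)=F(t)+\int_0^{\tau\wedge t}f(t-s)\,ds$, Lemma \ref{hit} gives
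\be\label{apriori}
|e_t(x,v)|\le M(t)\big(F(t)+Ce^{C|v|}(f*h)_t(x)\big).
\ee
By (\ref{h1}) and (\ref{ff}), $(f*h)_t(x)\le Ce^{C|x|}f(t)$. Recall also that $f=o(F)$.

Let $t_k\to\infty$ and $G^k_s=e_{t_k+s}/(M(t_k)F(t_k))$. By (\ref{apriori}), $\limsup_k|G^k_s|\le1$ locally uniformly in $\{s\le0\}\times\bR^{2n}$. For $0\le s\le1$, the functions $G_s^k=e^{s\vL}G_0^k$ are locally uniformly bounded as well. The operator $\p_s-\vL$ is hypoelliptic (\cite{ho}). Hence a subsequence converges locally uniformly in $\{s<1\}\times\bR^{2n}$ to a smooth solution $G$, with $|G_s|\le1$ for $s\le0$.

By It\^o's formula, $G_s=e^{r\vL}G_{s-r}$ for $s\le0\le r$. If $(\phi,1)=0$, Corollary \ref{kernel} gives
\[
|(G_s,\phi)|\le\|e^{-rP}(\gm\phi)\|\to0,\qquad r\to\infty .
\]
So $G_s$ does not depend on $(x,v)$, and then, by the equation, not on $s$ either. Thus $G_s=\gamma$ for $s\le0$, where $\gamma\in[-1,1]$ is a constant.

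\emph{Step 2: computation of $\gamma$.} We test the solution against $\eta_t(x,v)=h_t(x-v)$. Let $\varrho_t=(\vL^*-\p_t)\eta_t$. By (\ref{Ly}), $J\varrho_t=(\chi h_t)(y)+\Gamma\cdot\na h_t(y)$. Thus $\varrho_t$ is bounded, and by (\ref{h1}) and (\ref{h2}),
\be\label{rho}
|\varrho_t|\le Ce^{C|v|}\omega_1(x)h_t(x),\qquad (1,|\varrho_t|)\le Cf(t).
\ee
Also $|\eta_t-h_t(x)|\le Ce^{C|v|}\w x^{\mu-1}h_t(x)$, and $\int\w x^{\mu-1}h_t\,d\pi\le r^{\mu-1}F(t)+C_rf(t)$ for every $r\ge1$. Hence $(1,\eta_t)=F(t)+o(F(t))$, whereas $(g,\eta_t)=O(f(t))$.

Duhamel's formula reads $1-\eta_t=\int_0^te^{(t-s)\vL^*}\varrho_s\,ds$. Pairing it with $1$ and with $e_0$, we find
\be\label{cons}
\int_0^\infty(1,\varrho_s)\,ds=1,\qquad \int_0^t(e_{t-s},\varrho_s)\,ds=\alpha F(t)+o(F(t)).
\ee
In the last integral write $e_{t-s}=e'_s+e''_s$, where $e'_s$ is $e_{t-s}$ truncated at the levels $\pm M(t)F(t-s)$. By (\ref{apriori}) and (\ref{rho}), the contribution of $e''$ is at most $CM(t)(f*q)(t)$, where
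\[
q(t)=\int\omega_1\,(h*h)_t\,d\pi .
\]
Since $Q_s$ is symmetric in $L^2(d\pi)$, (\ref{h3}) gives $\int\omega\,(h*h)_t\,d\pi=\int w_t\,d\pi\le CF(t)$. We use this for $|x|>r$, and (\ref{h1}), (\ref{ff}) for $|x|\le r$. This yields $q\le Cr^{-\kappa}F+C_rf$. By Lemma \ref{subexp}, $f*q$ satisfies a bound of the same form for every $r$. So the contribution of $e''$ is $o(M(t)F(t))$.

Now take $t=t_k$ and divide the contribution of $e'$ by $M(t_k)F(t_k)$. By Step 1 and dominated convergence, the part $s\le t_0$ tends to $\gamma\int_0^{t_0}(1,\varrho_s)\,ds$. By (\ref{rho}) and (\ref{Ff}), the modulus of the part $s>t_0$ has upper limit at most $CF(t_0)$. Letting $t_0\to\infty$ and using (\ref{cons}), we obtain $\gamma=\lim_k\alpha/M(t_k)$.

Every sequence $t_k\to\infty$ has a subsequence to which this applies. Therefore
\[
e_t-\alpha F(t)=o(M(t)F(t))\quad\text{locally uniformly.}
\]
In particular $\sup_K|e_t|/F(t)\le\alpha+\f12M(t)$ for $t$ larger than some $t_1$. So $M(t)\le M(t_1)+\alpha+\f12M(t)$, and $M$ is bounded. The first assertion follows.

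\emph{Step 3: the $L^1$ norm.} Since $(e_t,1)=0$, we have $(|e_t|,1)=2((e_t)_+,1)$. On $\{\tau>t\}$, $e_0(Z_t)=-\alpha\le0$. Hence (\ref{markov}) gives, for integers $1\le N<t$ and with $C$ independent of $N$,
\be\label{plus}
(e_t)_+\le CF(t-N)+C\,\bE_{x,v}\big[F(t-\tau);\,N<\tau\le t\big].
\ee
Let $\bP$ be the law of the stationary process. The probability of avoiding $K$ during $[0,j]$ equals that of avoiding it during $[1,j+1]$. Therefore
\[
\bP(j<\tau\le j+1)=\bE\big[1_{\{\tau<1\}}\bP_{Z_1}(\tau>j)\big]\le Cf(j)\,\bE\big[1_{\{\tau<1\}}e^{C|Z_1|}\big]\le Cf(j).
\]
Here we used Lemma \ref{hit}, (\ref{h1}) and the strong Markov property at $\tau$. So the integral of the last term of (\ref{plus}) against $\gm^2$ is at most $C\int_{N-1}^tF(t-s)f(s)\,ds$. By (\ref{Ff}), for large $t$ the function $(e_t)_+/F(t)$ is dominated by a fixed constant plus a function with integral at most $CF(N-1)$. It converges pointwise to $\alpha$, and $N$ is arbitrary. Hence its integral converges to $\alpha$.

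For the generator $\Lambda$ the proof is the same, with the variable $v$ omitted. One takes $\eta_t=h_t$ and $\varrho_t=\chi h_t$. The bound $\bP_x(\tau>t)\le h_t(x)$ is immediate when $K\supset\supp\chi$, and the spectral theorem for $H_V$ replaces Corollary \ref{kernel}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (a) is Theorem \ref{norm}.

In (b), the assertion on the eigenvalues follows from Theorems \ref{spec}(a) and \ref{eig}. Put $\Pi_j=1_{\{\lambda_j\}}(P)$. Define $\Omega=\Omega_+$ on $\vK$ and $\Omega=0$ on $\Ran1_{]\theta,\infty[}(H)$. By (\ref{A}), $V-U$ is bounded. So $\ker H=\bC e^{-U/2}\cap L^2$ and $\ker P$ have the same dimension. If this dimension is one, let $\Omega$ map $e^{-U/2}/\|e^{-U/2}\|$ to $\gm/\|\gm\|$.

By Theorem \ref{ac}, $\Omega$ is unitary from $\Ran1_{[0,\theta]}(H)$ onto $(\vH_c\oplus\ker P,[\cdot,\cdot])$ and intertwines $H$ and $P$. Hence $\Omega^*J\Omega=1_{[0,\theta]}(H)$ and $\Omega\Omega^*J=E_\theta-\sum_j\Pi_j$. It follows that
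\[
e^{-tP}E_\theta=\Omega e^{-tH}\Omega^*J+\sum_je^{-t\lambda_j}\Pi_j ,
\]
and (\ref{mb}) is a consequence of Theorem \ref{spec}(c).

In (c), write $W(0)=\gm^2Jg$. Then $W(t)=\gm^2Je^{t\vL}g$, so (\ref{mc}) is Theorem \ref{return} with $\alpha=1$. Equation (\ref{smol}) is treated in the same way. Since $W(t)$ does not involve $\chi$, different choices of $\chi$ give equivalent functions $F$. For radial $V$ we may therefore take $\chi$ radial, and (\ref{explicit}) is Proposition \ref{rad} below.
\end{proof}

\noindent{\bf Remarks.} (a). We do not know whether the embedded eigenvalues $\lambda_j$ in (\ref{mb}) actually occur for some potential satisfying (\ref{A}).

(b). Formula (\ref{mb}) is a statement in $L^2$. To deduce local decay rates from it, one would need bounds for $\Omega$ in weighted spaces, which we have not proven. The argument of Section 5 avoids such bounds, but it uses the sign condition in (\ref{B}).

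\appendix

\section{A family of radial Witten Laplacians}

We compute $F(t)$ by the WKB method. The low-energy behavior of Schr\"odinger operators with slowly decreasing positive potentials goes back to Yafaev \cite{ya}.

\begin{prop}\label{rad}
Let $V$ and $\chi$ be radial, and let $V(x)-|x|^\mu$ be constant for large $|x|$. Then (\ref{explicit}) holds.
\end{prop}

\begin{proof}
Write $F(t)=\int e^{-t\lambda}d\nu(\lambda)$, where $\nu$ is the spectral measure of $H_V+\chi$ for the vector $e^{-V/2}$. It has no atom at $0$. Let $u_\lambda$ be the radial solution of $(H_V+\chi-\lambda)u=0$ with $u(0)=1$. Then $g_\lambda(r)=r^{(n-1)/2}u_\lambda(r)$ solves $g''=(q-\lambda)g$, where
\[
q(r)=\f{\mu^2}4r^{2\mu-2}-\f{\mu(n+\mu-2)}2r^{\mu-2}+\f{(n-1)(n-3)}{4r^2},\qquad r\ge r_0 .
\]
We take $r_0$ so large that $q>0$ and $q'<0$ on $[r_0,\infty[$. For $\lambda>0$ and $r\to\infty$,
\[
g_\lambda(r)=N(\lambda)\lambda^{-\f14}\Big(\sin\Big(\int^r\sqrt{\lambda-q}+\vartheta_\lambda\Big)+o(1)\Big),\qquad N(\lambda)>0 .
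\]
By the Weyl-Titchmarsh formula (\cite{ti}), the spectral function associated with $g_\lambda$ is absolutely continuous on $]0,\infty[$, with density $(\pi N(\lambda)^2)^{-1}$. Since $(H_V+\chi)e^{-V/2}=\chi e^{-V/2}$, we obtain, as $\lambda\to0$,
\be\label{dens}
\f{d\nu}{d\lambda}=\f{c_n}{\lambda^2N(\lambda)^2}\Big(\int\chi e^{-V/2}u_\lambda\,dx\Big)^2\sim\f{C}{\lambda^2N(\lambda)^2}.
\ee
Here $C>0$, because $e^{V/2}u_0$ is positive and nondecreasing in $r$.

Since $H_V+\chi$ is injective, $g_0$ is not square integrable. The Liouville-Green approximation (\cite[Chapter 6]{ol}) then gives, for some $c_0>0$,
\be\label{g0}
g_0\sim c_0\,q^{-\f14}\exp\int_{r_0}^r\sqrt q,\qquad g_0'\sim\sqrt q\,g_0,\qquad r\to\infty .
\ee

For small $\lambda$, define $R$ by $\lambda=\f{\mu^2}4R^{2\mu-2}$. The function $Q=q-\lambda$ has exactly one zero $r_\lambda$ in $[r_0,\infty[$. It is simple and $r_\lambda\sim R$. Define the decreasing function $\zeta(r)$ by $\zeta\zeta'^2=Q$, $\zeta(r_\lambda)=0$. We use Olver's turning point theorem (\cite[Chapter 11, Theorem 3.1]{ol}). On $[r_1,\infty[$, it provides two solutions which agree, together with their derivatives, with $|\zeta'|^{-1/2}{\rm Ai}(\zeta)$ and $|\zeta'|^{-1/2}{\rm Bi}(\zeta)$. The errors, relative to the envelopes of these functions, are $O(\mathcal V)$ when
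\[
\mathcal V=\int_{r_1}^\infty\Big||Q|^{-\f14}(|Q|^{-\f14})''-\f5{16}|Q|^{\f12}|\zeta|^{-3}\Big|\,dr\le1 .
\]
The interval $[r_1,R/2]$ contributes $O(r_1^{-\mu})$ to $\mathcal V$. The change of variable $r=Rs$ shows that $[R/2,\infty[$ contributes $O(R^{-\mu})$.

We expand $g_\lambda$ in these two solutions at $r=r_1$. We let $\lambda\to0$, and then $r_1\to\infty$. By (\ref{g0}), the coefficient of the first solution is equivalent to $2\sqrt\pi\,c_0e^{I(\lambda)}$ and that of the second is negligible, where
\[
I(\lambda)=\int_{r_0}^{r_\lambda}\sqrt{q-\lambda}\,dr .
\]
Thus $N(\lambda)\sim2c_0e^{I(\lambda)}$.

It remains to expand $I(\lambda)$. One has
\[
2\sqrt{q-\lambda}=\mu r^{\mu-1}\Big(1-(r/R)^{2-2\mu}-\f{2(n+\mu-2)}\mu r^{-\mu}+\f{(n-1)(n-3)}{\mu^2}r^{-2\mu}\Big)^{\f12}.
\]
On $[r_0,R/2]$ we expand to first order in $r^{-\mu}$. The remainder is $O(r^{-1-\mu})$, and its integral has a limit by dominated convergence. The integral over $[R/2,r_\lambda]$ has the form $R^\mu j(R^{-\mu})$, where $j$ is $C^1$ near $0$ because the turning point is simple. Adding the two parts, we find, for some real constant $C_1$,
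\[
2I(\lambda)=\gamma_\mu R^\mu-(n+\mu-2)\log R+C_1+o(1).
\]
We insert this in (\ref{dens}) and take $R$ as the variable of integration. Energies bounded away from zero contribute exponentially small terms, so
\[
F(t)\sim C\int_1^\infty R^{n-\mu-1}\exp\Big(-\gamma_\mu R^\mu-\f{\mu^2}4tR^{2\mu-2}\Big)\,dR .
\]
After the substitution $R=t^{1/(2-\mu)}s$, the exponent becomes $-t^{\mu/(2-\mu)}(\gamma_\mu s^\mu+\f{\mu^2}4s^{2\mu-2})$. The function in parentheses has a unique minimum, which is nondegenerate. Laplace's method now gives (\ref{explicit}).
\end{proof}

\end{document}
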